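\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\tb}{\mathbf t}
\newcommand{\eb}{\mathbf e}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}

\title{Limit theory of supercritical random geometric graphs\\ in high dimensions: cores and metastability}
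\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-core of the $l_\infty$-random geometric graph on a high-dimensional torus $W_d$ at constant mean degree. The graph has the same local limit as the Erd\H os--R\'enyi graph, but its limit theory depends on the size of the window. As long as $\log|W_d|\le(s_-d)^{d/2}$, the core emerges at the Erd\H os--R\'enyi core threshold. Once $\log|W_d|\ge(s_+d)^{d/2}$, and also in infinite volume, it emerges at the $(k-1)$-orientability threshold, which is strictly larger for $k\ge3$. Here $s_\pm$ depend only on $k$ and the mean degree. In both regimes we prove moment asymptotics and a central limit theorem above the threshold.
\end{abstract}

\section{Introduction}

A basic way to extract the dense part of a point cloud is to link nearby points and then repeatedly discard those with fewer than $k$ neighbors. What remains is the $k$-core of the geometric graph. Its size is additive over connected components but far from local, since deleting one point may set off an arbitrarily long cascade. It is therefore a natural test case for a limit theory of geometric graphs with large components.

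In high dimensions, a random geometric graph of mean degree $c$ is locally a Poisson Galton--Watson tree. This underlies Penrose's theorem that the Euclidean percolation threshold tends to $c=1$ \cite{penrose96}, and it suggests that the graph behaves like an Erd\H os--R\'enyi graph. Bonnet, Hirsch, Rosen and Willhalm \cite{bhrw} proved moment asymptotics and central limit theorems (CLTs) for additive functionals of the $l_\infty$-graph on a high-dimensional torus. Their theory allows arbitrarily large windows but requires a vanishing mean degree. They single out the correlations created by large components as a key obstacle to going further.

We develop the limit theory of cores at constant mean degree, and we determine the window size at which the Erd\H os--R\'enyi picture breaks down. There are two critical values: the core threshold $c_k$ of Pittel, Spencer and Wormald \cite{psw}, and the orientability threshold $c_k^*$ from \cite{csw,fr}. For $c>c_k^*$, the core has the Erd\H os--R\'enyi density and satisfies a CLT, however large the window is. For $c_k<c<c_k^*$, it is metastable. The same conclusions hold until the logarithm of the volume reaches $(\Theta(d))^{d/2}$, and beyond this scale the density of the core vanishes.

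How much of the mean-field core transition survives in finite dimensions has been debated in physics \cite{hs,rizzo}, and simulations of spatial networks show that a single hole can destroy the core \cite{xue}. Rigorous work on geometric graphs has concentrated on fixed dimension and diverging degree \cite{aab,fs}. The closest mathematical precedent is \emph{threshold saturation} in spatially coupled codes and hypergraphs \cite{hmu,kru}. In particular, Walzer \cite{walzer} showed that random hypergraphs coupled along an interval can be peeled up to the orientability threshold. There, the edges are independent, the interval has fixed length and its boundary starts the peeling. In our setting, the edges are dependent, the space has no boundary, and the nucleus has to appear spontaneously.

Our proofs rest on two facts. First, connected sets with up to $(\alpha d)^{d/2}$ vertices are almost trees, except on an event of arbitrarily high exponential cost when $\alpha$ is small. This excludes long cascades. Second, near a large Euclidean sphere, peeling is governed by a one-dimensional recursion. For $c<c_k^*$, an empty ball of radius $Cd$ grows forever. For $c>c_k^*$, a ball of polynomial radius sustains its own core, regardless of what happens outside.

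Several tools are borrowed. The branching random walk coupling follows \cite{penrose96}, and the extraction of a cascade of intermediate size follows \cite{al}. Identity \eqref{eq:first} is a half-line version of the spatial integration in \cite{kru}. For Erd\H os--R\'enyi graphs, the CLT is due to Janson and Luczak \cite{jl}; a proof by local approximation was given in \cite{aekp}.

Section \ref{sec:model} states the results and Section \ref{sec:ex} illustrates them. After preliminaries in Section \ref{sec:prel}, we deduce the CLT in Section \ref{sec:clt} from two propositions, which are proved in Sections \ref{sec:casc} and \ref{sec:front}. Section \ref{sec:coll} treats the collapse of the core.

\section{Model and main results}\label{sec:model}

\subsection{Model definition}

Let $W_d$ be the flat $d$-dimensional torus of side length $b_d$, where $b_d\to\infty$. We write $|\cdot|$ for the $l_\infty$-norm, $o$ for the origin and $B(a,R)$ for a closed \emph{Euclidean} ball. Put $Q_x:=\{y:|y-x|\le1\}$ and $Q_U:=\bigcup_{x\in U}Q_x$. Let $\nu$ be $2^{-d}$ times the Lebesgue measure, so that $\nu(Q_x)=1$.

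The Gilbert graph $G(\mathcal X)$ joins the points of $\mathcal X$ at $l_\infty$-distance at most $1$. Fix $c>0$ and let $\PP$ be a Poisson process on $W_d$ with intensity measure $c\nu$. Then $G(\PP)$ has mean degree $c$, and its expected number of vertices is $n_d:=c\nu(W_d)$. We measure the window by
\[s_d:=d^{-1}(\log|W_d|)^{2/d}.\]

\subsection{Cores}

Fix $k\ge2$. The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$. Let $A_d$ be the number of vertices in the $k$-core of $G(\PP)$. Writing $\Po(s)$ for a Poisson variable with mean $s$, set
\[g(s):=\P(\Po(s)\ge k-1),\qquad\Gamma(s):=\int_0^sg,\qquad c_k:=\inf_{s>0}\frac s{g(s)},\qquad c_k^*:=\inf_{s>0}\frac{s^2}{2\Gamma(s)}.\]
Then $c_2=c_2^*=1$, whereas $c_k<c_k^*$ for $k\ge3$. For $c>c_k$, let $\mu_+$ be the largest solution of $s=cg(s)$, and put $\psi:=\P(\Po(\mu_+)\ge k)$. This is the density of the Erd\H os--R\'enyi core \cite{psw}. The mean degree of that core equals $2(k-1)$ at $c=c_k^*$, which makes $c_k^*$ the $(k-1)$-orientability threshold \cite{csw,fr}.

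\begin{theorem}[CLT for cores]\label{thm:clt}
Let $k\ge2$ and $c>c_k$. There are $\sigma,s_->0$, depending only on $k$ and $c$, with the following property. Assume that
\[\text{(a) }s_d\le s_-\text{ for all large }d,\qquad\text{or}\qquad\text{(b) }c>c_k^*.\]
Then, as $d\to\infty$,
\begin{enumerate}
\item {\bf Moment asymptotics.} $\E[A_d]\sim\psi n_d$ and $\Var[A_d]\sim\sigma^2n_d$.
\item {\bf CLT.} $\Var[A_d]^{-1/2}(A_d-\E[A_d])$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{theorem}

Between the two thresholds, condition (a) is optimal up to the value of the constant.

\begin{theorem}[Collapse in large windows]\label{thm:coll}
Let $k\ge3$ and $c<c_k^*$. There is $s_+=s_+(k,c)<\infty$ such that $\E[A_d]=o(n_d)$ whenever $s_d\ge s_+$ for all large $d$.
\end{theorem}

\begin{corollary}[Infinite volume]\label{cor:inf}
Let $k\ge3$, and let $\vartheta_d$ be the probability that $o$ lies in the $k$-core of $G(\PP\cup\{o\})$ when $W_d$ is replaced by $\R^d$. Then $\vartheta_d\to0$ for $c<c_k^*$, and $\vartheta_d\to\psi$ for $c>c_k^*$.
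\end{corollary}

\begin{remark}
For $c<c_k$, the local approximation in Section \ref{sec:prel} gives $\E[A_d]=o(n_d)$ in every window. We do not determine the exact crossover constant between $s_-$ and $s_+$, nor whether the density of the core jumps in a fixed dimension.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[The $2$-core]
Since $c_2^*=1$, Theorem \ref{thm:clt} covers the $2$-core in the entire supercritical regime $c>1$, with no upper bound on the window.
\end{example}

\begin{example}[Metastable cores]
Numerically, $(c_3,c_3^*)\approx(3.351,3.588)$ and $(c_4,c_4^*)\approx(5.149,5.755)$. Take $k=3$, $c=3.5$ and $|W_d|=\exp(d^{\beta d})$. For $0<\beta<1/2$, the core contains a positive fraction of the points and has Gaussian fluctuations. For $\beta>1/2$, it contains a vanishing fraction.
\end{example}

\section{Peeling and branching random walks}\label{sec:prel}

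Given a locally finite graph, let $S_0$ be its vertex set and let $S_{\ell+1}$ consist of the vertices with at least $k$ neighbors in $S_\ell$. These sets decrease to the core. The \emph{lifetime} $\tau(v):=\sup\{\ell:v\in S_\ell\}$ increases with the graph. Whether $v\in S_\ell$ depends only on the ball of graph radius $\ell$ around $v$.

Put $Jf(x):=\int_{Q_x}f\,d\nu$. In the \emph{branching random walk} (BRW) on $D\subseteq W_d$, the children of a particle at $x$ form a Poisson process of intensity $c\nu$ on $Q_x\cap D$. Every particle is \emph{$0$-strong}, and a particle is \emph{$(\ell+1)$-strong} if at least $k-1$ of its children are $\ell$-strong. A particle at $x\in D$ is $\ell$-strong with probability $u_\ell(x)$ and has $\Po(\mu_\ell(x))$ children that are $\ell$-strong, where
\begin{equation}\label{eq:rec}
u_0=\one_D,\qquad\mu_\ell=cJu_\ell,\qquad u_{\ell+1}=\one_D\,g(\mu_\ell).
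\end{equation}
Both sequences decrease in $\ell$. In any rooted tree, induction on $\ell$ shows that
\begin{equation}\label{eq:tree}
\text{a child of a vertex in $S_\ell$ belongs to $S_\ell$ if and only if it is $\ell$-strong.}
\end{equation}
In particular, the root lies in $S_{\ell+1}$ exactly when it has at least $k$ children that are $\ell$-strong.

Let $X$ be a finite set, and explore $G((\PP\cap D)\cup X)$ breadth first from $X$. When $v$ is processed, the Poisson points in the part of $Q_v\cap D$ not covered by earlier cubes become its \emph{real} children. In the covered part, we give $v$ further children from an independent Poisson process of intensity $c\nu$. These \emph{ghosts} start independent BRWs. By the independence properties of $\PP$, the result is a family of independent BRWs started from the points of $X$. An edge of the Gilbert graph is a \emph{chord} of a subtree if it joins two vertices of the subtree without being one of its edges.

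Now enumerate a single BRW on $W_d$ breadth first. Call a particle $y$ with parent $p$ \emph{bad} if some earlier particle $z$ satisfies either $\|y-z\|_1\le d/10$, or both $y\in Q_z$ and $\|p-z\|_1>d/10$.

\begin{lemma}[Collisions]\label{lem:bad}
Given the genealogy and the earlier positions, the $i$th particle is bad with probability at most $2ie^{-d/20}$. If $y\in Q_z$ for an earlier particle $z\ne p$, then one of $y,p,z$ is bad.
\end{lemma}
\begin{proof}
An $l_1$-ball of radius $d/10$ has $\nu$-measure at most $(d/10)^d/d!\le e^{-d/20}$. Moreover, $\nu(Q_p\cap Q_z)=\prod_j(1-|p_j-z_j|/2)_+\le e^{-\|p-z\|_1/2}$. For the second claim, if $y$ is not bad, then $\|p-z\|_1\le d/10$, so the later of $p$ and $z$ is bad.
\end{proof}

Thus, for fixed $r$, the $r$-ball of $o$ in $G(\PP\cup\{o\})$ agrees with that of a $\Po(c)$ Galton--Watson tree with probability tending to $1$, and it never has more vertices. We refer to this as the \emph{local approximation}.

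Finally, $g'(s)=\P(\Po(s)=k-2)$, so that $g(s)/(sg'(s))=\sum_{i\ge0}s^i(k-2)!/(k-1+i)!$ is strictly increasing. Hence, the derivative of $s/g(s)$ vanishes at most once, and is negative before and positive after that point. Therefore $s=cg(s)$ has at most two positive solutions, and
\begin{equation}\label{eq:slope}
cg'(\mu_+)<1\qquad\text{for }c>c_k.
\end{equation}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

We first state the two main auxiliary results and explain how they imply the theorem.

For a domain $D$, put $\LL_\ell f:=cJ(\one_Dg'(\mu_\ell)f)$. A sequence of domains $D_d\subseteq W_d$ is \emph{stable} if there is $N\ge1$ such that, for every $\delta>0$, all sufficiently large $L$ and all $d\ge d_0(\delta,L)$,
\begin{equation}\label{eq:stable}
\|\LL_L^N1\|_\infty\le1/2\qquad\text{and}\qquad\|\mu_{L-1}-\mu_L\|_\infty\le\delta.
\end{equation}

\begin{proposition}[Stable domains]\label{prop:stable}
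If $c>c_k$, then $D_d=W_d$ is stable. If $c>c_k^*$ and $b_d\ge d^6$, then $D_d=B(o,d^5)$ is stable.
\end{proposition}

Fix $L$, peel $G(\PP\cap D)$, and let $\deg_L(v)$ be the number of neighbors of $v$ in $S_L$. A \emph{cascade at} $x\in W_d$ is a connected set $U\subseteq(\PP\cap D)\cup\{x\}$ that admits
\begin{itemize}
\item an exceptional set $U_0\subseteq U$ with $x\in U_0$ and $|U_0|\le3L+4$, and
\item an orientation of some of the edges of $G(U\cap S_L)$, such that each $v\in U\setminus U_0$ has at least one outgoing arc and exactly $(\deg_L(v)-k+1)_+$ incoming arcs.
\end{itemize}
The point $x$ is only an anchor and takes no part in the peeling. Let $\NN_m$ count the cascades at $x$ with $m$ vertices.

\begin{proposition}[Cascade bound]\label{prop:casc}
Let $(D_d)$ be stable and $L$ sufficiently large. There are $\alpha,\gamma,C>0$, depending only on $k,c,N,L$, such that $\E[\NN_m]\le Ce^{-\gamma m}$ for all large $d$, all $x\in W_d$ and all
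\begin{equation}\label{eq:range}
m\le\bigl(\alpha(\sqrt d\wedge b_d)\bigr)^d.
\end{equation}
\end{proposition}

\subsection{The truncated functional}

Let $A_d^{(\ell)}:=|S_\ell|$ in $G(\PP)$, and write $\Delta F(\PP):=F(\PP\cup\{o\})-F(\PP)$.

\begin{lemma}[CLT for the truncated functional]\label{lem:trunc}
Let $c>c_k$. For fixed $\ell$, we have $\E[A_d^{(\ell)}]/n_d\to\psi_\ell$ and $\Var[A_d^{(\ell)}]/n_d\to\sigma_\ell^2$. The limits do not depend on the windows, $\psi_\ell\downarrow\psi$ and $\sigma_\ell\ge\psi$. Moreover, $A_d^{(\ell)}$ is asymptotically normal.
\end{lemma}
\begin{proof}
For $D=W_d$, the $\mu_\ell$ are constants that decrease to $\mu_+$. The Mecke formula and the local approximation give $\psi_\ell=\P(\Po(\mu_{\ell-1})\ge k)$.

Let $\PP^t$ be the union of a $t$-thinning of $\PP$ and an independent Poisson process of intensity $(1-t)c\nu$. The covariance identity and the Fock space representation \cite[Chapters 18 and 20]{lp} yield
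\[\Var[A_d^{(\ell)}]=n_d\int_0^1\E\bigl[\Delta A_d^{(\ell)}(\PP)\,\Delta A_d^{(\ell)}(\PP^t)\bigr]dt\ \ge\ n_d\,\E[\Delta A_d^{(\ell)}]^2.\]
Both $\PP$ and $\PP^t$ are thinnings of an independently marked Poisson process of intensity $2c\nu$. The product inside the expectation is a function of the marked $2\ell$-ball of $o$ in that process, bounded by the square of its size. So the integral converges by the local approximation. Since $\Delta A_d^{(\ell)}\ge\one\{o\in S_\ell\}$, the limit is at least $\psi^2$.

Finally, tile $W_d$ by cubes of side between $2\ell+1$ and $4\ell+2$. Their contributions have a dependency graph of degree less than $3^d$ and fourth moments at most $C^d$. There are at most $C^dn_d$ cubes. The normal approximation for dependency graphs \cite[Theorem 2.4]{penrose} thus bounds the Kolmogorov distance by $C^dn_d^{-1/4}$, for a larger $C$. This tends to $0$ because $n_d^{1/d}\to\infty$.
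\end{proof}

\subsection{Removing the truncation}

Fix a large $L$. Suppose that $L\le\tau(v)<\infty$. Let $\pi(v)$ consist of the $(\deg_L(v)-k+1)_+$ neighbors of $v$ in $S_L$ with the smallest lifetimes, where ties are broken by the distance to $v$. All of them have lifetime less than $\tau(v)$. If $\tau(v)>L$, then one of them has lifetime $\tau(v)-1$. The \emph{ancestor set} of $v$ is defined recursively by $U(v):=\{v\}\cup\bigcup_{w\in\pi(v)}U(w)$, and hence
\begin{equation}\label{eq:life}
|U(v)|>\tau(v)-L.
\end{equation}
For $\tau(v)<L$, put $U(v):=\{v\}$.

Draw an arc from each element of $\pi(w)$ to $w$. Then $U(v)\cup\{x\}$ is a cascade at every $x\in Q_v$. Next, suppose that some ancestor set has at least $M$ elements, and take such a $v$ of minimal lifetime. Adding the sets $U(w)$, $w\in\pi(v)$, to $\{v\}$ one by one, we reach a set of size between $M$ and $2M$. Together with any $x\in Q_v$, it is again a cascade. If the domains are stable and $4M$ satisfies \eqref{eq:range}, then integrating Proposition \ref{prop:casc} over $x$ gives
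\begin{align}
\E\bigl[\#\{v:m\le|U(v)|<M\}\bigr]&\le C\nu(Q_D)e^{-\gamma m},\label{eq:anc1}\\
\P\bigl(|U(v)|\ge M\text{ for some }v\bigr)&\le C\nu(Q_D)e^{-\gamma M}.\label{eq:anc2}
\end{align}

In case (a), put $M:=\lceil d\log|W_d|\rceil$. Then $(4M)^{1/d}\sim\sqrt{s_dd}=(d\log b_d)^{1/d}=o(b_d)$. So $4M$ satisfies \eqref{eq:range} if we set $s_-:=\alpha^2/2$, with $\alpha$ belonging to $D_d=W_d$. In case (b), we pass to subsequences and assume $b_d\ge d^6$, since otherwise (a) applies. We then put $M:=d^3$.

From now on, $\tau$ and $U(v)$ refer to $G(\PP)$, and $\tau'$ is the lifetime in $G(\PP\cup\{o\})$. Call $v\in\PP$ \emph{affected} if $\tau'(v)>\tau(v)$, and let $Z$ be the number of affected vertices. An affected $v$ is adjacent to $o$ or to an affected vertex with smaller $\tau$. Hence, it is joined to $o$ through affected vertices by a path with at most $\tau(v)+1$ edges. Let $\mathcal H$ be the event that $|U(v)|<M$ for all affected $v$.

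\begin{lemma}[Large ancestor sets]\label{lem:large}
We have $\E[Z^3;\mathcal H^c]\to0$ and $\E[\#\{v:|U(v)|\ge M\}]=o(n_d)$.
\end{lemma}
\begin{proof}
In case (a), the bound \eqref{eq:anc2} is smaller than any fixed negative power of $|W_d|$. Since $Z\le|\PP|$, both claims follow from the Cauchy--Schwarz inequality.

In case (b), put $R:=d^5$ and take a cubic grid in $W_d$ with mesh in $[1/2,1]$. A site $a$ is \emph{safe} if all ancestor sets of $G(\PP\cap B(a,R))$ have fewer than $M$ elements. By Proposition \ref{prop:stable} and \eqref{eq:anc2}, this fails with probability at most $e^{-d^2}$.

Let $a$ be safe and $v\in\PP\cap B(a,R/2)$. In $G(\PP\cap B(a,R))$, the lifetime of $v$ is infinite or, by \eqref{eq:life}, less than $L+M$. In the first case it stays infinite when points are added. In the second case it is determined inside $B(a,R)$, because $(L+M)\sqrt d<R/2$. So $v$ has the same lifetime in every configuration that agrees with $\PP$ on $B(a,R)$. Consequently, the site nearest to $v$ is unsafe whenever $|U(v)|\ge M$, and also whenever $v$ is affected and $|v|>2R$. Cauchy--Schwarz in each grid cell now gives the second claim.

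On $\mathcal H^c$, there is an unsafe site within $l_\infty$-distance $3R$ of $o$, so $\P(\mathcal H^c)\le e^{-d^2/2}$. Suppose next that an affected vertex lies at distance more than $4Rj$ from $o$, where $j\ge1$. Follow a path of affected vertices from $v_0:=o$ to it, and let $v_{i+1}$ be the vertex after the last one within distance $3R$ of $v_i$. The sites nearest to $v_1,\dots,v_j$ are unsafe, and their balls are disjoint. There are at most $(CR)^{dj}$ choices for these sites, so this event has probability at most $e^{-jd^2/2}$. Bounding $Z$ by the number of points in a cube, we obtain
\[\E[Z^3;\mathcal H^c]\le\sum_{j\ge0}(CR(j+1))^{3d}e^{-(j\vee1)d^2/4}\to0.\qedhere\]
\end{proof}

\begin{lemma}[Moment bound]\label{lem:mom}
We have $\limsup_d\E[Z^3]<\infty$.
\end{lemma}
\begin{proof}
We claim that if $v$ is affected, then $U(v)$ comes within graph distance $L+1$ of $o$. This is clear for $\tau(v)<L$. Otherwise, suppose that it fails. Adding $o$ changes $S_L$ only within graph distance $L$ of $o$, so each $w\in U(v)$ has the same neighbors in $S_L$ in both graphs. If no vertex of $\pi(w)$ is affected, then at most $k-1$ neighbors of $w$ satisfy $\tau'\ge\tau(w)$, and $w$ is not affected. By induction on the lifetime, $v$ is not affected, a contradiction.

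Now take three affected vertices on the event $\mathcal H$. Their ancestor sets, together with three shortest paths from $o$ to these sets, form a cascade at $o$ with at most $4M$ vertices. Its exceptional set consists of $o$, the three vertices and at most $3L$ inner vertices of the paths. Thus $Z^3\one_{\mathcal H}\le\sum_{m\le4M}m^3\NN_m$, and we conclude by Proposition \ref{prop:casc} and Lemma \ref{lem:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Call a vertex \emph{late} if its lifetime is finite and at least $\ell$. The number of late vertices is $F:=A_d^{(\ell)}-A_d$. By \eqref{eq:life}, \eqref{eq:anc1} and Lemma \ref{lem:large}, the quantity $\e_\ell:=\limsup_d\E[F]/n_d$ tends to $0$ as $\ell\to\infty$. With Lemma \ref{lem:trunc}, this proves the asymptotics of the expectation.

We have $|\Delta F|\le Z+1$. If $\Delta F\ne0$ and $Z\le r$, then some vertex within graph distance $r$ of $o$ is late in $G(\PP)$ or in $G(\PP\cup\{o\})$. By Cauchy--Schwarz, the expected number of pairs $(v,w)$ at graph distance at most $r$ with $w$ late is at most $(C_r\sqrt{\e_\ell}+o(1))n_d$. Applying the Mecke formula and translation invariance, for $v=o$ and for $v\in\PP\cap Q_o$, we get
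\[\limsup_d\P(\Delta F\ne0)\le Cr^{-3}+(1+c)C_r\sqrt{\e_\ell}.\]
The Poincar\'e inequality $\Var[F]\le n_d\E[(\Delta F)^2]$ from \cite[Chapter 18]{lp}, H\"older's inequality and Lemma \ref{lem:mom} now show that
\[\lim_{\ell\to\infty}\limsup_{d\to\infty}n_d^{-1}\Var[A_d^{(\ell)}-A_d]=0.\]
Hence $\sigma_\ell$ converges to some $\sigma\ge\psi$, and $\Var[A_d]\sim\sigma^2n_d$. The CLT follows from Lemma \ref{lem:trunc} and Chebyshev's inequality.
\end{proof}

\section{Proof of Proposition \ref{prop:casc}}\label{sec:casc}

The geometric input is the following lemma, which we prove at the end of this section.

\begin{lemma}[Tree approximation]\label{lem:approx}
For all $\e,\kappa>0$ there is $\alpha>0$ with the following property. If $m$ satisfies \eqref{eq:range}, then with probability at least $1-3e^{-\kappa m}$, every subtree $T$ of $G(\PP\cup\{x\})$ with $x\in T$ and $|T|\le m$ satisfies
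\begin{enumerate}
\item[(i)] $|T|-\nu(Q_T)\le\e m$;
\item[(ii)] at most $\e m$ vertices are endpoints of chords of $T$.
\end{enumerate}
\end{lemma}

We count subtrees by their shapes. Let $\tb$ be a rooted plane tree in which $v$ has $\xi_v$ children. Let $X_\tb=(X_v)$ be the $\tb$-indexed random walk from $x$ with uniform steps in $[-1,1]^d$. By the Mecke formula, for $f\ge0$,
\begin{equation}\label{eq:mecke}
\E\Bigl[\sum_{T\ni x}f(T,\PP\cup\{x\})\Bigr]=\sum_\tb w(\tb)\,\E[f(X_\tb,\PP\cup X_\tb)],\qquad w(\tb):=\frac{c^{|\tb|-1}}{\prod_v\xi_v!}.
\end{equation}
If subtrees are counted together with an ordering of the children, the factorials are omitted. In both cases, the shapes with at most $m$ vertices have total weight at most $C_0^m$, where $C_0:=4(c\vee1)$.

Given $\kappa$, put $\Lambda:=\kappa+\log C_0$. A rooted tree with at most $m$ vertices is \emph{tame} if $\sum_v\log\xi_v!\le\Lambda m$. The shapes that are not tame have total $w$-weight at most $e^{-\kappa m}$. In a tame tree, for $\omega_v\in[0,1]$ and small $\eta>0$,
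\begin{equation}\label{eq:tame}
\sum_v\omega_v\le\eta m\quad\Longrightarrow\quad\sum_v\xi_v\omega_v\le\beta(\eta)m,\qquad\beta(\eta):=\sqrt\eta+\frac\Lambda{\log(\eta^{-1/2}/e)}.
\end{equation}
To see this, split the sum at $\xi_v=\eta^{-1/2}$ and use $\log\xi!\ge\xi\log(\xi/e)$. Note that $\beta(\eta)\to0$ as $\eta\to0$. In particular, any $\eta m$ vertices of a tame tree meet at most $(\eta+\beta(\eta))m$ edges.

\begin{proof}[Proof of Proposition \ref{prop:casc}]
{\bf Step 1: independent bushes.}
Put $\theta:=2^{-1/N}$, $z:=\theta^{-1/2}$ and $\bar h:=2N(c\vee1)^N$. Choose $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
z\bigl(2c\sqrt\delta+e^{\sqrt\delta\,\bar h}(\theta+c\delta\bar h)\bigr)\le1.
\end{equation}
Let $L$ and $d$ be so large that \eqref{eq:stable} holds. Then $h:=\sum_{0\le j<N}\theta^{-j}\LL_L^j1$ satisfies $1\le h\le\bar h$ and $\LL_Lh\le\theta h$.

Attach to each vertex of $X_\tb$ an independent BRW on $D$, its \emph{bush}. Call a non-root vertex $v$ of $\tb$ \emph{marginal} if
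\begin{itemize}
\item $\xi_v\ge1$, and exactly $k-2$ of its children in the bush are $L$-strong; or
\item $\xi_v=0$, and one of its children in the bush is $(L-1)$-strong but not $L$-strong.
\end{itemize}
Given $X_\tb$, these events are independent. The first has probability $g'(\mu_L(X_v))$, and the second has probability at most $\delta$.

Fix $\e>0$ with $\delta^{-\e}\le z^{1/2}$. Let $\mathcal B_\tb$ be the event that all non-root vertices lie in $D$ and at most $\e|\tb|$ of them are not marginal. Then
\[\P(\mathcal B_\tb)\le\delta^{-\e|\tb|}\,\E\Bigl[\prod_{v\ne\text{root}}\one_D(X_v)\bigl(\one\{v\text{ is marginal}\}+\delta\bigr)\Bigr].\]
Multiply the last expectation by $z^{|\tb|-1}w(\tb)$ and sum over the shapes of height at most $j$. The result is at most $e^{Y_j(x)}$, where $Y_0:=0$ and
\[Y_{j+1}:=zcJ\Bigl(\one_D\bigl[2\delta+(g'(\mu_L)+\delta)(e^{Y_j}-1)\bigr]\Bigr).\]
By \eqref{eq:delta} and induction, $Y_j\le\sqrt\delta\,h$ for all $j$. Therefore,
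\begin{equation}\label{eq:gf}
\sum_{|\tb|=m}w(\tb)\P(\mathcal B_\tb)\le Cz^{-m/2}.
\end{equation}

{\bf Step 2: negligible events.}
Fix $\kappa$ with $4C_0e^{-\kappa/2}\le e^{-1}$. The first $L+1$ generations of a Poisson Galton--Watson tree have finite exponential moments. So there is an integer $\Lambda'$ such that $m$ bushes have more than $\Lambda'm$ particles up to generation $L+1$ with probability at most $e^{-\kappa m}$.

Let $\eta>0$ be small, to be fixed in Step 3. Choose $\e'>0$ so small that $\e'\Lambda'\le\eta$ and $\P(\Po(c\e'\Lambda'm)\ge\eta m)\le e^{-\kappa m}$ for all $m$. Let $\mathcal E$ be the event of Lemma \ref{lem:approx} for $\e'$, $\kappa$ and the size $\Lambda'm$, required only of the subtrees of $G((\PP\cap D)\cup\{x\})$. We take $\alpha$ to be half the constant from that lemma, which absorbs the factor $\Lambda'$ for large $d$.

A pair of connected $m$-sets containing $x$ is determined by its union and a coloring of the union with at most four colors. Hence $\E[\NN_m^2]\le(4C_0)^{2m}$, and Cauchy--Schwarz gives $\E[\NN_m;\mathcal E^c]\le2e^{-m}$. Since $\E[\NN_m]\le C_0^m$, we may also assume $\eta m\ge3L+4$.

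To bound $\E[\NN_m;\mathcal E]$, choose a spanning tree $T$ of each cascade and apply \eqref{eq:mecke}. We may restrict to tame shapes. Build the bushes of $T=X_\tb$ by the exploration from Section \ref{sec:prel}, and let $T^+$ be $T$ together with the real particles up to generation $L+1$. Given the real particles, the number of ghosts born to real particles of generation at most $L$ is Poisson, with mean at most $c(|T^+|-\nu(Q_{T^+}))$. Thus, on $\mathcal E$ and outside an event of probability $2e^{-\kappa m}$, there are at most $\eta m$ such ghosts and at most $\eta m$ endpoints of chords of $T^+$. The exceptional events contribute at most $2C_0^me^{-\kappa m}$. By \eqref{eq:gf}, it remains to show that otherwise $\mathcal B_\tb$ occurs whenever $T$ spans a cascade.

{\bf Step 3: most vertices are marginal.}
Let $U_1$ consist of $U_0$ and the endpoints of chords of $T$, so that $|U_1|\le2\eta m$. Each vertex outside $U_1$ selects one of its outgoing arcs. The selected arcs are distinct edges of $T$, so at most $2\eta m$ edges of $T$ remain unselected. Let $v\notin U_1$ meet no unselected edge; this excludes at most $6\eta m$ vertices. Then $v$ and its neighbors in $T$ lie in $S_L$, and
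\begin{equation}\label{eq:xi}
\xi_v=\deg_T(v)-1=(\deg_L(v)-k+1)_+.
\end{equation}

Call a vertex of $T$ \emph{spoiled} if it is the root, or if generations $0,\dots,L+1$ of its bush contain a ghost or an endpoint of a chord of $T^+$. At most $3\eta m$ vertices are spoiled. By $L+1$ applications of \eqref{eq:tame}, we can fix $\eta\le\e/12$ so that at most $\e m/2$ vertices lie within $T$-distance $L+1$ of a spoiled vertex.

Let $v$ satisfy \eqref{eq:xi} and have no spoiled vertex within this distance. Its $(L+1)$-ball in the Gilbert graph is then the same as in the tree formed by $T$ and the bushes. By \eqref{eq:tree}, exactly $\deg_L(v)-\xi_v-1$ of its children in the bush are $L$-strong. If $\xi_v\ge1$, this number is $k-2$. If $\xi_v=0$, it is at most $k-2$, whereas $v\in S_L$ forces at least $k-1$ of these children to be $(L-1)$-strong. In both cases $v$ is marginal, so $\mathcal B_\tb$ occurs.
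\end{proof}

It remains to prove Lemma \ref{lem:approx}. The scale $d^{d/2}$ enters through the following estimate.

\begin{lemma}[Small sets expand]\label{lem:exp}
There is a universal $C_1$ such that, if $1\le a\le b_d/4$ and $A\subseteq W_d$ has volume at most $a^d$, then $\int(J\one_A)^2d\nu\le2^{-d/(C_1a^2)}\nu(A)$.
\end{lemma}
\begin{proof}
The sum of $2j$ uniform variables on $[-1,1]$ has a unimodal density of height $O(j^{-1/2})$. Modulo $b_d$, its density is therefore at most $Cj^{-1/2}+b_d^{-1}$. Since $J$ is self-adjoint, Jensen's inequality for the spectral measure gives
\[\Bigl(\frac{\langle\one_A,J^2\one_A\rangle}{\nu(A)}\Bigr)^j\le\frac{\langle\one_A,J^{2j}\one_A\rangle}{\nu(A)}\le a^d\bigl(Cj^{-1/2}+b_d^{-1}\bigr)^d.\]
For $j=\lceil(4Ca)^2\rceil$, the right-hand side is at most $2^{-d}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Outside an event of probability $e^{-\kappa m}$, all subtrees in question are tame. We use the following bound, which comes from the exponential supermartingale. If adapted events $E_i$ have conditional probabilities $p_i$, then for $0<a'<a$,
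\begin{equation}\label{eq:mart}
\P\Bigl(\sum_i\one_{E_i}\ge am,\ \sum_ip_i\le a'm\Bigr)\le(ea'/a)^{am}.
\end{equation}
For a tame shape, list $X_\tb$ breadth first as $x_0,x_1,\dots$, and let $p(i)$ be the index of the parent of $x_i$.

{\bf Part (i).} The claim depends only on the vertex set. So we may assume that $T$ is a breadth-first search tree of its vertex set, in which case $x_i\in\widetilde Q_{p(i)}$. Here,
\[O_i:=\bigcup_{j<i}Q_{x_j},\qquad\widetilde Q_i:=Q_{x_i}\setminus O_i,\qquad H_i:=\{J\one_{O_i}>\e/2\}.\]
We have $|T|-\nu(Q_T)=\sum_iJ\one_{O_i}(x_i)$. If (i) fails, then at least $\e m/2$ of the events $E_i:=\{x_i\in\widetilde Q_{p(i)}\cap H_i\}$ occur.

Let $H:=\{J\one_{Q_T}>\e/2\}$ and $\omega_j:=\nu(\widetilde Q_j\cap H)$. Then $p_i\le\omega_{p(i)}$. The sets $\widetilde Q_j$ are disjoint. So for $\alpha\le1/8$, Lemma \ref{lem:exp} with $a=2m^{1/d}$ gives, for every realization of the walk,
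\[\sum_j\omega_j\le\nu(H)\le4\e^{-2}\,2^{-1/(4C_1\alpha^2)}m.\]
By \eqref{eq:tame}, $m^{-1}\sum_ip_i$ is thus uniformly small when $\alpha$ is small. Then \eqref{eq:mart} bounds the probability for each shape by $e^{-\Lambda m}$. Summing over shapes gives $e^{-\kappa m}$.

{\bf Part (ii).} Suppose that (ii) fails. Then the chords of $T$ contain a forest with at least $\e m/2$ edges. Complete this forest to a spanning tree $T'$ by edges of $T$. At least $\e m/2$ edges of $T$ are left out, and they are chords of $T'$. Choose $\eta$ with $\eta+\beta(\eta)<\e/2$. Since $T$ is tame, no $\eta m$ vertices meet all of these edges. So in the enumeration of $T'$, more than $\eta m$ of the events
\[E_i:=\{x_i\in Q_{x_j}\text{ for some }j<i\text{ with }j\ne p(i)\}\]
occur. Now $p_i\le\omega_{p(i)}$ for $\omega_j:=\nu(Q_{x_j}\cap\bigcup_{l\ne j}Q_{x_l})$, and $\sum_j\omega_j\le2(|T'|-\nu(Q_{T'}))$. Apply part (i) with a sufficiently small parameter in place of $\e$. Then \eqref{eq:tame} and \eqref{eq:mart} again give the bound $e^{-\Lambda m}$ for each shape of $T'$, which completes the proof.
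\end{proof}

\section{Proof of Proposition \ref{prop:stable}}\label{sec:front}

For $D=W_d$, stability follows from $\mu_\ell\downarrow\mu_+$ and \eqref{eq:slope}. To treat balls, we first study half-spaces.

\subsection{Flat fronts}

Let $\KK$ be the set of even log-concave densities with variance $1/3$. It is compact in $L^1$, and its members are uniformly bounded. If $Y$ is uniform on $[-1,1]^d$ and $\|\eb\|_2=1$, then the density of $\langle\eb,Y\rangle$ belongs to $\KK$.

Write $\one_+:=\one_{[0,\infty)}$. For $\vp\in\KK$ and $\delta\in[0,1)$, define
\begin{equation}\label{eq:line}
f_0:=\delta\vee\one_+,\qquad\zeta_\ell:=c\,\vp*f_\ell,\qquad f_{\ell+1}:=\delta\vee\bigl(\one_+\,g(\zeta_\ell)\bigr).
\end{equation}
For $\delta=0$, this is \eqref{eq:rec} on a half-space. The functions are nondecreasing on $\R$, and they decrease in $\ell$ to limits $f$ and $\zeta$, which solve the fixed point equation. The $\zeta_\ell$ are uniformly Lipschitz, and each depends continuously on $\vp$ in the supremum norm.

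Put $V(u):=cu^2/2-\int_0^ug^{-1}$. Since $\vp$ is even, we have $\int\zeta\,df=c(f(\infty)^2-\delta^2)/2$. On the other hand, $f$ can jump only at $0$, and $\zeta=g^{-1}(f)$ wherever $f>\delta$. So the same integral equals $\zeta(0)(f(0)-\delta)+\int_{f(0)}^{f(\infty)}g^{-1}$. Hence,
\begin{equation}\label{eq:first}
V(f(\infty))-V(\delta)=\int_\delta^{f(0)}\bigl(\zeta(0)-g^{-1}(u)\bigr)du\ge0.
\end{equation}
For $\delta=0$, the integral equals $\Gamma(\zeta(0))$.

If $u=g(cu)$, then $V(u)=\Gamma(cu)-(cu)^2/(2c)$. For $c<c_k^*$, this is negative at each positive solution. For $c>c_k^*$, the function $\Gamma(s)-s^2/(2c)$ has a positive maximum, which is attained at $\mu_+$ by the shape of $s/g(s)$. Since $V'(u)$ has the sign of $g(cu)-u$, the point $u_+:=\mu_+/c$ is then the unique maximizer of $V$ on $[0,u_+]$, and $V(u_+)>0$.

\begin{lemma}[Pinned fronts]\label{lem:pin}
Let $c>c_k^*$ and $\delta=0$. Then $\zeta_\ell\to\zeta$ uniformly on $\KK\times\R$. Put $\MM_\ell h:=c\,\vp*(\one_+g'(\zeta_\ell)h)$. There is $N$ such that $\|\MM_L^N1\|_\infty\le1/3$ for all large $L$ and all $\vp\in\KK$.
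\end{lemma}
\begin{proof}
{\bf Behavior at infinity.} We have $f\le u_+$. For $r>0$, let $h_0:=u_+\one_{[0,r]}$ and $h_{\ell+1}:=\one_{[0,r]}\,g(c\,\vp*h_\ell)$. This sequence decreases, and $h_\ell\le f_\ell$. Consider
\[\mathcal F(h):=\frac c2\int h\,(\vp*h)-\int_\R\int_0^{h(t)}g^{-1}(u)\,du\,dt.\]
By monotonicity, $\mathcal F(h_\ell)-\mathcal F(h_{\ell+1})\le\int_0^r(h_\ell-h_{\ell+1})(c\,\vp*h_\ell-g^{-1}(h_{\ell+1}))=0$. Since convolution with $\vp$ is a contraction in $L^2$,
\[rV(u_+)-c\le\mathcal F(h_0)\le\mathcal F(h_\ell)\le\int_0^rV(h_\ell)\le r\max\{V(u):0\le u\le u_+\wedge f_\ell(r)\}.\]
Thus $f(r)\to u_+$ and $\zeta(r)\to\mu_+$ as $r\to\infty$, uniformly in $\vp$. By \eqref{eq:first}, $\Gamma(\zeta(0))=V(u_+)$. So $\zeta(0)$ is positive and does not depend on $\vp$.

{\bf Uniform convergence.} Let $\vp_i\to\vp$. By the Arzel\`a--Ascoli theorem and the previous step, the corresponding solutions converge along a subsequence, uniformly on $[0,\infty)$, to a solution $\tilde\zeta$ of the equation for $\vp$. Induction gives $\tilde\zeta\le\zeta_\ell$, so $\tilde\zeta\le\zeta$, and equality holds at $0$. Since $\vp>0$ near $0$ and $g$ is strictly increasing, the set where equality holds is open and closed in $[0,\infty)$. Hence $\tilde\zeta=\zeta$ there, and $\zeta$ is continuous on the compact space $\KK\times[0,\infty]$. Dini's theorem gives uniform convergence on this space. One more iteration extends both conclusions to $\R$.

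{\bf Contraction.} Define $\MM$ as $\MM_\ell$, with $\zeta$ in place of $\zeta_\ell$. Differentiating the fixed point equation gives $\zeta'=cf(0)\vp+\MM\zeta'$ almost everywhere. As $\zeta'$ is nonnegative and bounded, $\sum_j\MM^j\vp$ is bounded. Moreover, $g'(\zeta)$ is bounded away from $0$ on $[0,\infty)$. So for each $r$, some $\MM^j\vp$ is bounded away from $0$ on $[0,r]$, and therefore $\sum_j\MM^j\one_{[0,r]}$ is bounded.

By \eqref{eq:slope}, there are $\theta<1$ and $r$ with $\MM1\le\theta+c\one_{[0,r]}$ on $[0,\infty)$. Applying $\MM^j$ and summing, we get on $[0,\infty)$ that
\[(1-\theta)\sum_{j\ge0}\MM^j1\le1+c\sum_{j\ge0}\MM^j\one_{[0,r]}.\]
Thus $h:=\sum_j\MM^j1$ is bounded. Since $\MM h=h-1\le(1-1/\|h\|_\infty)h$, it follows that $\|\MM^j1\|_\infty\to0$. These norms are submultiplicative in $j$ and continuous in $\vp$. By compactness, a single $N$ gives $\|\MM^N1\|_\infty<1/4$ on all of $\KK$. The claim now follows from the uniform convergence.
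\end{proof}

\subsection{From half-spaces to balls}

For $\eb:=z/\|z\|_2$ and $\|y\|_2\le\|z\|_2/2$, we have
\begin{equation}\label{eq:flat}
0\le\|z+y\|_2-\|z\|_2-\langle\eb,y\rangle\le d|y|^2/\|z\|_2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stable} for balls]
Let $R:=d^5$. Choose an $N$ that works both for the torus and in Lemma \ref{lem:pin}, and fix a large $L$. We check \eqref{eq:stable} at each point $z$. For $\|z\|_2<R/2$, the quantities agree with those for the torus, and for $\|z\|_2>2R$ they vanish.

For the remaining $z$, let $\vp$ be the density of $\langle\eb,Y\rangle$, and put $t(y):=R-\|z\|_2-\langle\eb,y\rangle$. By \eqref{eq:flat}, within $|y|\le L+N+1$, the set $\{y:z+y\in D_d\}$ lies between $\{t\ge1/d\}$ and $\{t\ge0\}$. Monotonicity in the domain gives
\[\zeta_\ell(t(y)-1/d)\le\mu_\ell(z+y)\le\zeta_\ell(t(y))\qquad\text{for }\ell\le L,\ |y|\le N.\]
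Moreover, $\LL_L^N1(z)=c^N\E[\prod_{i=1}^N\one_{D_d}(z+Y_i)g'(\mu_L(z+Y_i))]$, where $(Y_i)$ is the random walk with uniform steps. This walk visits $\{0\le t<1/d\}$ at one of the times $1,\dots,N$ with probability $O(1/d)$. Hence, $\LL_L^N1(z)$ and $(\mu_{L-1}-\mu_L)(z)$ differ by $O(1/d)$ from $\MM_L^N1(t(0))$ and $(\zeta_{L-1}-\zeta_L)(t(0))$, uniformly in $z$. Lemma \ref{lem:pin} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:coll} and Corollary \ref{cor:inf}}\label{sec:coll}

Let $k\ge3$. By monotonicity, it suffices to prove Theorem \ref{thm:coll} for $1\le c<c_k^*$. In this range, flat fronts move.

\begin{lemma}[Moving fronts]\label{lem:move}
There are $0<\delta\le1/(2c^2)$ and $L\ge1$ such that the recursion \eqref{eq:line} satisfies $f_L(2)=\delta$ for all $\vp\in\KK$.
\end{lemma}
\begin{proof}
Since $V(0)=0$, we can choose $\delta$ so that $V(\delta)$ exceeds the value of $V$ at each positive solution of $u=g(cu)$. If $f(\infty)>\delta$, then $f(\infty)$ is such a solution, contradicting \eqref{eq:first}. So $f\equiv\delta$. As $g(s)\le s^2/2$, we get $g(\zeta_\ell(2))\to g(c\delta)<\delta$. The open sets $\{\vp:g(\zeta_\ell(2))<\delta\}$ therefore increase to the compact set $\KK$.
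\end{proof}

Fix these $\delta$ and $L$, and put $R:=L^2d$. Call a set \emph{large} if it has at least $2^{\sqrt d}$ points. We say that $x$ is \emph{supported in} $\mathcal X$ if there is a connected set $H\subseteq\{y\in\mathcal X:|y-x|\le d+1\}$ containing $x$ such that
\begin{itemize}
\item each $y\in H$ with $|y-x|\le d$ has at least $k$ neighbors in $H$, and
\item $H$ is large or contains a point $y$ with $|y-x|>d$.
\end{itemize}
This property is local and increasing in $\mathcal X$. If a large component of the core is contained in $\mathcal X$, then all its vertices are supported in $\mathcal X$. The next lemma says that a hole grows.

\begin{lemma}[Growth of a hole]\label{lem:hole}
Let $D:=W_d\setminus B(o,R)$, where $b_d\ge d^2$. For large $d$, each $x\in D\cap B(o,R+1)$ is supported in $(\PP\cap D)\cup\{x\}$ with probability at most $\exp(-d\log^2d/30)$. Moreover, the probability that $o$ lies in a component of the core of $G(\PP\cup\{o\})$ that is not large tends to $0$.
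\end{lemma}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Put $s_+:=10L^4$. Then
\begin{equation}\label{eq:vol}
\nu(B(o,R))\le\bigl(\pi eR^2/(2d)\bigr)^{d/2}\le(5L^4d)^{d/2}\le2^{-d/2}\log|W_d|.
\end{equation}
Take a cubic grid through $o$ with mesh in $[1/2,1]$. A site $a$ is \emph{open} if no Poisson point in $B(a,R+1)\setminus B(a,R)$ is supported in $\PP\setminus B(a,R)$. It is \emph{clean} if no large component of the core meets $B(a,R)$. If $a$ is clean and open, then no large component meets $B(a,R+1)$, so all nearest neighbors of $a$ are clean.

Openness is a decreasing event, determined within distance $O(d)$ of the site. By Lemma \ref{lem:hole} and the Mecke formula, it fails with probability at most $e^{-d}$. In a two-dimensional coordinate plane, group the sites into squares with side of order $d$. The squares that contain a closed site form a $1$-dependent percolation of density $O(d^2e^{-d})$. By the planar Peierls argument, two given sites of the plane are joined by an open path with probability at least $1-e^{-d/20}$. Changing one coordinate at a time, any given site is joined to $o$ by an open path with probability at least $1-de^{-d/20}$.

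Select at least $|W_d|/(6R)^d$ sites whose balls $B(a,R)$ are disjoint, and let $I$ count those with $\PP\cap B(a,R)=\emptyset$. Then $I$ is binomial, and $\E[I]\ge|W_d|^{1/2}(6R)^{-d}\to\infty$ by \eqref{eq:vol}. Conditioning a ball to be empty only increases the probability of an open path. So the expected number of selected sites that have an empty ball and no open path to $o$ is $o(\E[I])$. With probability tending to $1$, some site with an empty ball is therefore joined to $o$. That site is clean, and hence so is $o$.

Finally, $c\,\E[A_d]/n_d$ is the expected number of core vertices in $Q_o\subseteq B(o,R)$. Large components contribute $o(1)$ by what we just proved. The other components contribute $o(1)$ by the last claim of Lemma \ref{lem:hole}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inf}]
For $c<c_k^*$, the preceding proof applies in $\R^d$, with the selected sites taken from a sufficiently large box. Let $c>c_k^*$. Since $\vartheta_d\le\P(o\in S_\ell)$ for each $\ell$, we have $\limsup_d\vartheta_d\le\psi$. Conversely, choose $\ell=\ell(d)$ with $\P(o\in S_\ell)\le\vartheta_d+1/d$. On a torus of side $2\ell+d+2$, this probability is unchanged, so $\E[A_d]/n_d\le\vartheta_d+1/d$. Now apply Theorem \ref{thm:clt}.
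\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hole}]
{\bf Step 1: the recursion.}
Consider \eqref{eq:rec} on $D$. Suppose that $u_j\le\delta$ on $B(o,\rho)$, where $R\le\rho\le2R$. This holds for $j=0$ and $\rho=R$. Let $\rho<\|z\|_2\le\rho+1$ and $t(y):=\|z\|_2+\langle\eb,y\rangle-\rho+1$. By \eqref{eq:flat}, if $|y|\le L$ and $t(y)<0$, then $z+y\in B(o,\rho)$. Since $u_j$ decreases in $j$, induction on $\ell$ gives $u_{j+\ell}(z+y)\le f_\ell(t(y))$ for $|y|\le L-\ell$. By Lemma \ref{lem:move}, it follows that $u_{j+L}\le\delta$ on $B(o,\rho+1)$.

After $O(d^{0.6})$ steps, we thus have $c^2u_j\le1/2$ on $B(o,R+d^{0.6})$. Since $g(s)\le s^2/2$, each further step squares the bound on $c^2u_j$, at the cost of reducing the radius by $\sqrt d$. We perform $\lceil3\log_2d\rceil$ such steps. With $\ell_d:=\lceil d^{2/3}\rceil$, we obtain
\begin{equation}\label{eq:tiny}
u_{\ell_d}\le e^{-d^2}\qquad\text{on }B(o,R+d^{0.55}).
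\end{equation}

{\bf Step 2: the graph.}
Couple the exploration from $x$ with a BRW on $D$, which we view as part of a BRW on $W_d$. Put $j:=\lceil\log^2d\rceil$ and $r:=\lceil\log^4d\rceil$. Consider the following events.
\begin{enumerate}
\item[(E1)] No particle up to generation $2\ell_d$ has more than $d^2$ children, and no vertex within distance $d$ of $x$ has degree more than $d^2$.
\item[(E2)] At most $j$ particles up to generation $2\ell_d$ are bad.
\item[(E3)] No particle of the BRW on $D$ up to generation $r$ is $\ell_d$-strong.
\end{enumerate}
By Poisson tail bounds, (E1) fails with probability at most $e^{-d^2}$. On (E1), there are at most $i_d:=d^{4\ell_d+2}=e^{o(d)}$ particles up to generation $2\ell_d$. By Lemma \ref{lem:bad}, the probability that (E1) holds and (E2) fails is then at most $(2i_d^2e^{-d/20})^j$. Particles up to generation $r$ lie in $B(o,R+1+r\sqrt d)$, so by \eqref{eq:tiny}, (E3) fails with probability at most $(1+c)^re^{-d^2}$. The sum of these bounds is at most $\exp(-d\log^2d/30)$.

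Suppose that (E1)--(E3) hold and that $x$ is supported by a set $H$. Call a vertex a \emph{defect} if it is an endpoint of a chord of the tree of real particles up to generation $2\ell_d$. By Lemma \ref{lem:bad}, each defect is within graph distance $2$ of a bad real particle. So there are fewer than $d^5$ defects, and they occupy at most $5j$ generations. Among the first $r$ generations, there are therefore $\lceil5\log_2d\rceil+1$ consecutive ones without defects.

The graph ball of radius $r$ around $x$ is not large and stays within distance $d$ of $x$. Hence $H$ leaves this ball and meets each of the first $r$ generations. A vertex of $H$ that is not a defect and has generation less than $2\ell_d$ has at least $k-1\ge2$ children in $H$. So $H$ has at least $d^5$ vertices in the last of the consecutive generations. The subtree rooted at one of them contains no defect. This vertex is $\ell_d$-strong, contradicting (E3).

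For the last claim, explore $G(\PP\cup\{o\})$ from $o$. With probability at least $1-e^{-d^2}-2i_d^2e^{-d/20}$, no particle up to generation $2\ell_d$ is bad, so the graph ball of radius $2\ell_d$ is a tree. If $o$ then lies in the core, its component has at least $2^{2\ell_d}$ vertices and is large.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{aab} E.~Aamari, E.~Arias-Castro, C.~Berenfeld, The coreness and H-index of random geometric graphs, arXiv:2105.03122.
\bibitem{al} M.~Aizenman, J.~L.~Lebowitz, Metastability effects in bootstrap percolation, J. Phys. A 21 (1988) 3801--3813.
\bibitem{aekp} M.~Anastos, J.~Erde, M.~Kang, V.~Pfenninger, A short proof of a central limit theorem for the order of the giant component and $k$-core, arXiv:2506.11651.
\bibitem{bhrw} G.~Bonnet, C.~Hirsch, D.~Rosen, D.~Willhalm, Limit theory of sparse random geometric graphs in high dimensions, arXiv:2212.12268.
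\bibitem{csw} J.~A.~Cain, P.~Sanders, N.~Wormald, The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation, Proc. SODA, 2007.
\bibitem{fs} V.~Falgas-Ravry, A.~Sarkar, Bootstrap percolation in random geometric graphs, Adv. in Appl. Probab. 55 (2023).
\bibitem{fr} D.~Fernholz, V.~Ramachandran, The $k$-orientability thresholds for $G_{n,p}$, Proc. SODA, 2007.
\bibitem{hs} A.~B.~Harris, J.~M.~Schwarz, $1/d$ expansion for $k$-core percolation, Phys. Rev. E 72 (2005) 046123.
\bibitem{hmu} S.~H.~Hassani, N.~Macris, R.~Urbanke, Threshold saturation in spatially coupled constraint satisfaction problems, arXiv:1112.6320.
\bibitem{jl} S.~Janson, M.~J.~Luczak, Asymptotic normality of the $k$-core in random graphs, Ann. Appl. Probab. 18 (2008) 1085--1137.
\bibitem{kru} S.~Kudekar, T.~Richardson, R.~Urbanke, Wave-like solutions of general 1-D spatially coupled systems, IEEE Trans. Inform. Theory 61 (2015) 4117--4157.
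\bibitem{lp} G.~Last, M.~Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.
\bibitem{penrose96} M.~Penrose, Continuum percolation and Euclidean minimal spanning trees in high dimensions, Ann. Appl. Probab. 6 (1996) 528--544.
\bibitem{penrose} M.~Penrose, Random Geometric Graphs, Oxford University Press, 2003.
\bibitem{psw} B.~Pittel, J.~Spencer, N.~Wormald, Sudden emergence of a giant $k$-core in a random graph, J. Combin. Theory Ser. B 67 (1996) 111--151.
\bibitem{rizzo} T.~Rizzo, Fate of the hybrid transition of bootstrap percolation in physical dimension, arXiv:1807.08066.
\bibitem{walzer} S.~Walzer, Peeling close to the orientability threshold: spatial coupling in hashing-based data structures, Proc. SODA, 2021.
\bibitem{xue} L.~Xue et al., Nucleation phenomena and extreme vulnerability of spatial $k$-core systems, arXiv:2311.13579.
\end{thebibliography}

\end{document}
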